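\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Local Edgeworth expansions on nilpotent groups]{Local Edgeworth expansions for random walks on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local Edgeworth expansions of every order for random walks with arbitrary drift on simply connected nilpotent Lie groups. The step distribution is assumed to have all moments and a Diophantine projection to the abelianization; it may be finitely supported. We show that the Diophantine condition is necessary and determine, up to the endpoint, how smooth a test function must be for each order. We deduce complete expansions for large deviations along one-parameter subgroups and for densities.
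\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be a sum of $n$ independent copies of a centred non-lattice random vector in $\R^d$ with finite variance. By Stone's local limit theorem \cite{St}, the probability that $S_n$ lies in a fixed box is asymptotic to a constant times $n^{-d/2}$.

To state the nilpotent version, let $G$ be a simply connected nilpotent Lie group of dimension $d$ and step $s$. We identify $G$ with its Lie algebra $\fg$ by the exponential map and write $*$ for the product. Thus $x^{-1}=-x$, and Lebesgue measure is a two-sided Haar measure. The image of $x$ in $\fg/[\fg,\fg]\cong\R^r$ is denoted by $\bar x$. Let $Y_1,Y_2,\dots$ be independent with law $\mu$. Fix $X\in\fg$ with $\bar X=\E\bar Y_1$, taking $X=0$ if this mean vanishes, and put
\[
S_n=Y_1*\dots*Y_n,\qquad W_n=(-nX)*S_n .
\]
The \emph{weight filtration} of \cite{BB1} is given by $\fg^{(0)}=\fg^{(1)}=\fg$ and
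\[
\fg^{(i+1)}=[\fg,\fg^{(i)}]+[X,\fg^{(i-1)}].
\]
Choose a basis of $\fg$ with weights $w_1,\dots,w_d\ge1$ such that each $\fg^{(i)}$ is spanned by the basis vectors of weight at least $i$. In the corresponding coordinates, set
\[
\delta_hx=(h^{w_a}x_a)_a,\qquad \|x\|=\max_a|x_a|^{1/w_a},\qquad D=\sum_a w_a .
\]

\begin{thm}[B\'enard--Breuillard \cite{BB2}]\label{BB}
Suppose that $\mu$ has a moment of sufficiently high order and that $\bar Y_1$ is non-lattice. There is a Schwartz probability density $q_0$ such that, for $f\in C_c(G)$,
\[
\E f(W_n)=n^{-D/2}\int f(x)\,q_0(\delta_{1/\sqrt n}x)\,dx+o(n^{-D/2}).
\]
If $\bar Y_1$ is Diophantine and $f$ is smooth, the error is $O(n^{-(D+1)/2+\ve})$ for every $\ve>0$.
\end{thm}

In \cite{BB2} the walk is recentred on the right. The two conventions are exchanged by $x\mapsto x^{-1}$.

Our subject is the structure of the error term. Given Schwartz functions $q_0,\dots,q_K$ on $\fg$, write
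\begin{gather*}
p_{n,K}(x)=n^{-D/2}\sum_{k=0}^K n^{-k/2}q_k(\delta_{1/\sqrt n}x),\\
\Delta_{n,K}(f,g)=\E f(g*W_n)-\int f(g*x)\,p_{n,K}(x)\,dx .
\end{gather*}
For non-integer $m>0$, $C^m$ denotes the H\"older space.

\begin{defin}[Weak local expansions]
The walk has a weak local expansion of order $K$ on $C^m$ if there are Schwartz functions $q_0,\dots,q_K$ such that, for every bounded $\Omega\subset G$ and every $B\geq0$,
\begin{equation}\label{exp}
|\Delta_{n,K}(f,g)|\le C\,\|f\|_{C^m}\,n^{-(D+K+1)/2}\Big(1+\frac{\|g\|}{\sqrt n}\Big)^{-B}
\end{equation}
for all large $n$, uniformly in $g\in G$ and in $f\in C^m$ supported in $\Omega$.
\end{defin}

\begin{defin}[Strong local expansions]
The walk has a strong local expansion of order $K$ if \eqref{exp} holds, without the factor $\|f\|_{C^m}$, uniformly over the indicator functions $f$ of convex Borel subsets of $\Omega$.
\end{defin}

On $\R^d$, Breuillard \cite{Br1} characterized the measures with a full local expansion for smooth test functions by a Diophantine condition. On the line, expansions in the range of large deviations are due to Bahadur and Ranga Rao \cite{BaR}. Fernando and Hebbar \cite{FH} obtained them for Diophantine laws by combining exponential tilting with weak Edgeworth expansions.

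On nilpotent groups, the local theory of non-lattice walks has stopped at the leading term. Centred walks on the Heisenberg group were treated by Breuillard \cite{Br2} and by Diaconis and Hough \cite{DH}, centred walks on general groups by Hough \cite{Ho}, and walks with drift in Theorem \ref{BB}. The higher order expansions of Bentkus and Pap \cite{BP}, Pap \cite{Pa} and Namba \cite{Na} concern centred walks and test functions that are smooth at the scale of the central limit theorem. They do not apply to a test function of fixed size. In the discrete setting the leading term is due to Alexopoulos \cite{Al}. Recently Katsuda \cite{Ka1,Ka2} gave full expansions, at fixed points, for heat kernels and simple random walks on nilpotent coverings. He notes in \cite{Ka2} that on nilpotent Lie groups themselves, local expansions beyond the leading term are not known in general.

We show that a walk with all moments, and with any drift, has weak local expansions of every order if and only if its abelianization is Diophantine. The required smoothness depends only on the order and on the Diophantine exponent, and not on the step of the group. Already for $K=0$ this removes the $\ve$ from Theorem \ref{BB}. Unlike \cite{BB2}, we assume moments of all orders and translate test functions on one side only. We do not treat walks on lattices.

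The results are stated in Section \ref{main} and proved in Section \ref{proofs}. The proof has two parts. The first is an expansion for slowly varying test functions, obtained by the method of Talay and Tubaro \cite{TT}. The second is a bound on the characteristic function at all remaining frequencies. As in \cite{Ho,BB2}, we treat these frequencies one layer at a time. In place of the path swapping used there, we lift the walk to a free nilpotent group and estimate operator norms in induced representations. Spectral gaps in unitary representations were used for the Heisenberg group in \cite{Br2}. Section \ref{examples} contains examples, and a smoothing lemma is proved in the appendix.

Throughout, $n$ is large and $|\cdot|$ is the maximum norm in coordinates, both on $\fg$ and on $\fg^*$. The positive constants $c,C$ change from line to line. They may depend on $\mu$ and on the exponents that have been fixed, but not on $n$, $g$ or the frequency.

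\section{Main Results}\label{main}

Let $\varphi(\lambda)=\E e^{i\lambda(\bar Y_1)}$, and let $l\ge0$. We use two conditions.

\smallskip
\noindent\underline{\textbf{Condition $[M]$}}: $\E|Y_1|^p<\infty$ for every $p>0$.

\smallskip
\noindent\underline{\textbf{Condition $[D_l]$}}: $1-|\varphi(\lambda)|\ge c|\lambda|^{-l}$ for all sufficiently large $|\lambda|$.

\smallskip
We call $\mu$ \emph{Diophantine} if $[D_l]$ holds for some $l$. Condition $[D_0]$ is Cram\'er's condition.

\begin{rem}
If $|\varphi(\lambda)|=1$, the same is true at all integer multiples of $\lambda$. So $[M]$ and $[D_l]$ imply that $|\varphi|<1$ away from $0$, that the covariance matrix $\sigma$ of $\bar Y_1$ is positive definite, and that
\begin{equation}\label{dioph}
1-|\varphi(\lambda)|\ge c\min\{|\lambda|^2,|\lambda|^{-l}\}\qquad(\lambda\ne0).
\end{equation}
\end{rem}

\begin{thm}\label{weak}
Assume $[M]$ and $[D_l]$. There are real Schwartz functions $q_0,q_1,\dots$ with which the walk has a weak local expansion of order $K$ on $C^m$ whenever
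\[
m>l(K+1)/2 .
\]
The function $q_0$ is the density of the limit law of $\delta_{1/\sqrt n}W_n$, and $q_k\circ\delta_{-1}=(-1)^kq_k$.
\end{thm}

\begin{thm}\label{strong}
Assume $[M]$ and $[D_l]$. If $l(K+1)<2$, the walk has a strong local expansion of order $K$, with the same functions $q_k$. In particular, Cram\'er's condition gives strong local expansions of all orders.
\end{thm}

The threshold in Theorem \ref{weak} cannot be lowered.

\begin{thm}\label{converse}
Assume $[M]$. If the walk has a weak local expansion of order $K$ on $C^m$, then $[D_l]$ holds with $l=2m/(K+1)$.
\end{thm}

In the last theorem, $X$ need not be the drift of $\mu$. The objects $W_n$, $\delta_h$ and $D$ are defined from the given $X$. Let
\[
I(\bar X)=\sup_{\theta}\big\{\theta(\bar X)-\log\E e^{\theta(\bar Y_1)}\big\}.
\]

\begin{thm}\label{ld}
Let $\mu$ be compactly supported and Diophantine. Let $X$ be either $0$ or an element outside $[\fg,\fg]$, with $\bar X$ in the interior of the convex hull of the support of $\bar Y_1$. Let $\theta$ attain the supremum in $I(\bar X)$, and put $f_\theta(x)=e^{-\theta(\bar x)}f(x)$. There are Schwartz functions $q_k$, with $q_0$ a probability density, such that for $f\in C_c^\infty(G)$ and every $K$,
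\begin{equation}\label{ld1}
e^{nI(\bar X)-\theta(\bar g)}\,\E f(g*W_n)=\int f_\theta(g*x)\,p_{n,K}(x)\,dx+O(n^{-(D+K+1)/2})
\end{equation}
uniformly in $g\in G$. Moreover, there are polynomials $Q_k$, with $Q_0=q_0(0)$, such that
\begin{equation}\label{ld2}
\E f(W_n)=\frac{e^{-nI(\bar X)}}{n^{D/2}}\Big(\sum_{k=0}^K\frac1{n^k}\int f_\theta(x)Q_k(x)\,dx+O(n^{-K-1})\Big).
\end{equation}
\end{thm}

\begin{rem}
For $X=0$ the density $q_0$ is positive everywhere \cite[Section 1.1]{BB2}, and \eqref{ld2} is a complete expansion of the return probabilities $\E f(S_n)$. For $X\neq 0$ the limit law need not have full support \cite{BB1}, so $Q_0$ may vanish. In that case \eqref{ld1} still gives exact asymptotics for $g^{-1}=\delta_{\sqrt n}y$ at every $y$ with $q_0(y)>0$.
\end{rem}

\section{Proofs of the main results}\label{proofs}

We assume $[M]$ from now on. The \emph{degree} of a monomial $x^\beta$ is $[\beta]=\sum_aw_a\beta_a$. All weights are at most $2s$. The Jacobi identity gives $[\fg^{(i)},\fg^{(k)}]\subset\fg^{(i+k)}$, so by the Baker--Campbell--Hausdorff formula
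\begin{equation}\label{bch}
(x*y)_a=x_a+y_a+\sum_{\substack{\beta,\gamma\ne0\\ [\beta]+[\gamma]\le w_a}}c_{a\beta\gamma}\,x^\beta y^\gamma .
\end{equation}
Let $\alpha_t(x)=(-tX)*x*(tX)=e^{-t\ad X}x$. Since $[X,\fg^{(i)}]\subset\fg^{(i+2)}$, the coefficient of $t^k$ in $(\alpha_tx)_a$ is linear in the coordinates of weight at most $w_a-2k$. Hence
\begin{equation}\label{tri}
\|x*y\|\le C(1+\|x\|+\|y\|),\qquad \|\alpha_tx\|\le C(1+|t|^{1/2}+\|x\|).
\end{equation}
For $1\le T\le n$ we have
\begin{equation}\label{split}
W_n=\alpha_T(W_{n-T})*W'_T,\qquad W_T'=(-TX)*Y_{n-T+1}*\dots*Y_n ,
\end{equation}
and the two factors are independent. In particular $W_n=\alpha_1(W_{n-1})*Z_n$, where $Z_n=(-X)*Y_n$. The coordinates of $Z_n$ of weight one are centred.

For $h\neq0$ put $\Phi_h(x,z)=\delta_h(\alpha_1(\delta_{1/h}x)*z)$. Every monomial $x^\beta z^\gamma$ of $(\alpha_1(x)*z)_a-x_a$ has $[\beta]\le w_a-1$, and has $[\gamma]=1$ if equality holds. Therefore $\Phi_h(x,z)$ is a polynomial in $(h,x,z)$ of the form
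\begin{equation}\label{Phi}
\Phi_h(x,z)=x+h\sum_{w_b=1}z_bV_b(x)+h^2U(x,z)+\cdots .
\end{equation}
The $a$-th components of $V_b$ and $U$ involve only coordinates of $x$ of weight less than $w_a$. Define $P_hf(x)=\E f(\Phi_h(x,Z_1))$. Then $P_h^nf(0)=\E f(\delta_hW_n)$, and the Taylor expansion of $P_hf$ in $h$ has no linear term.

\begin{lem}\label{moments}
For every $p>0$, $\E\|W_n\|^p\le C_pn^{p/2}$.
\end{lem}

\begin{proof}
If $Q$ is a monomial of degree $k$, then $P_hQ(x)=h^k(P_1Q)(\delta_{1/h}x)$. The left side is a polynomial in $h$ with constant term $Q$ and no linear term. So $P_1-1$ lowers degrees by at least two, and
\[
\E Q(W_n)=\sum_{i\le k/2}\binom ni(P_1-1)^iQ(0)=O(n^{k/2}).
\]
Apply this to even powers of the coordinates.
\end{proof}

The theorems follow from the next lemma, which is proved after them.

\begin{lem}\label{key}
Assume $[D_l]$. There are real Schwartz functions $q_k$, with $q_0$ and the parities as in Theorem \ref{weak}, that have the following property. Let $\kappa>0$ with $\kappa l<1$, let $A>0$, and let $K\ge2A+1$. Then there is $\ve'\in(0,1/2)$ such that
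\[
|\Delta_{n,K}(e^{i\xi},g)|\le Cn^{-A}\qquad\text{for }\ |\xi|\le n^\kappa,\ \ \|g\|\le n^{1/2+\ve'} .
\]
\end{lem}

By Fourier inversion, if $u$ is continuous and integrable and $\hat u$ vanishes for $|\xi|>n^\kappa$, then for the same $g$
\begin{equation}\label{band}
|\Delta_{n,K}(u,g)|\le Cn^{d\kappa-A}\|u\|_{L^1}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{weak} and \ref{strong}]
In the first case normalize $\|f\|_{C^m}=1$. In the second case put $m=1$. In both cases $\kappa=(K+1)/(2m)$ satisfies $\kappa l<1$. Apply Lemma \ref{key} with
\[
A=d\kappa+(D+K+1)/2+B
\]
and an order $K'\ge2A+1$.

Suppose first that $\|g\|\le n^{1/2+\ve'}$. By \eqref{tri},
\[
1+\|g\|/\sqrt n\le C(1+\|x\|/\sqrt n)(1+|g*x|).
\]
So for any function $v\geq 0$ and any $k$,
\begin{equation}\label{weight}
\int v(g*x)\,|q_k(\delta_{1/\sqrt n}x)|\,dx\le C\Big(1+\frac{\|g\|}{\sqrt n}\Big)^{-B}\int v(y)(1+|y|)^B\,dy .
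\end{equation}
Lemma \ref{smooth}, with $\varrho=n^{-\kappa}$, provides functions $u$ and $v$ to which \eqref{band} applies and which satisfy
\[
|f-u|\le v,\qquad \|u\|_{L^1}\le C,\qquad \int v(y)(1+|y|)^B\,dy\le Cn^{-(K+1)/2}.
\]
Then
\[
|\Delta_{n,K'}(f,g)|\le|\Delta_{n,K'}(u,g)|+|\Delta_{n,K'}(v,g)|+2\int v(g*x)\,|p_{n,K'}(x)|\,dx .
\]
The first two terms are $O(n^{-(D+K+1)/2-B})$ by \eqref{band}, and the third is controlled by \eqref{weight}. All three are bounded by the right side of \eqref{exp}. By \eqref{weight} with $|f|$ in place of $v$, so is the contribution of the terms of $p_{n,K'}$ with $K<k\le K'$.

Now let $\|g\|>n^{1/2+\ve'}$. If $f(g*x)\ne0$, then $\|x\|\ge c\|g\|$ by \eqref{tri}. By Lemma \ref{moments} and the decay of the $q_k$, both terms of $\Delta_{n,K}(f,g)$ are $O((\|g\|/\sqrt n)^{-p})$ for every $p$. Take $p=B+(D+K+1)/(2\ve')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
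Fix $\chi\in C_c^\infty(G)$ with integral one, and let $f_\lambda(x)=\chi(x)e^{i\lambda(\bar x)}$ for $|\lambda|\ge1$. Then $\|f_\lambda\|_{C^m}\le C|\lambda|^m$ and
\[
e^{i\lambda(\bar x)}=\int e^{-i\lambda(\bar g)}f_\lambda(g*x)\,dg .
\]
For $B>D$ we have $\int(1+\|g\|/\sqrt n)^{-B}dg=Cn^{D/2}$. Integrating \eqref{exp} in $g$ therefore gives
\[
|\varphi(\lambda)|^n\le C|\lambda|^mn^{-(K+1)/2}+\sum_{k\le K}\Big|\int e^{i\sqrt n\,\lambda(\bar x)}q_k(x)\,dx\Big| .
\]
Take $n=\lceil C_1|\lambda|^{2m/(K+1)}\rceil$ with $C_1$ large. The right side is then at most $1/2$, so $1-|\varphi(\lambda)|\ge c/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ld}]
We tilt as in \cite{BaR,FH}. Let $\mu_\theta$ be the probability measure proportional to $e^{\theta(\bar y)}d\mu(y)$. Its projection has mean $\bar X$. Since the support is compact, $\mu_\theta\ge c\mu$. The identity
\[
1-|\varphi(\lambda)|^2=\E\big[1-\cos\lambda(\bar Y_1-\bar Y_2)\big]
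\]
then shows that $\mu_\theta$ is Diophantine. The map $x\mapsto\theta(\bar x)$ is a homomorphism, so
\[
\E f(g*W_n)=e^{-nI(\bar X)+\theta(\bar g)}\,\E_{\mu_\theta}f_\theta(g*W_n).
\]
Theorem \ref{weak} for $\mu_\theta$ gives \eqref{ld1}. For \eqref{ld2}, take $g=0$ and order $2K+1$, and expand each $q_i(\delta_{1/\sqrt n}x)$ about $0$. By parity, $\partial^\beta q_i(0)=0$ when $i+[\beta]$ is odd. We obtain \eqref{ld2} with $Q_k(x)=\sum_{i+[\beta]=2k}\partial^\beta q_i(0)x^\beta/\beta!$.
\end{proof}

Lemma \ref{key} rests on two further lemmas, one for low frequencies and one for the rest. Let $\cC$ be the space of smooth functions on $\fg$ all of whose derivatives have polynomial growth. Set
\[
\|f\|_{N,p}=\max_{|\beta|\le N}\sup_x\,(1+|x|)^{-p}|\partial^\beta f(x)|,
\]
where $|\beta|$ is the usual order of the derivative.

\begin{lem}\label{low}
There are linear functionals $\Lambda_k$ on $\cC$ and integers $N_K\geq1$ such that, for all $K,p\geq 0$, $f\in\cC$ and $h=\pm n^{-1/2}$,
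\[
|\Lambda_K(f)|\le C\|f\|_{N_K,p},\qquad
\Big|\E f(\delta_hW_n)-\sum_{k\le K}h^k\Lambda_k(f)\Big|\le C|h|^{K+1}\|f\|_{N_K,p}.
\]
The functional $\Lambda_0$ is a probability measure.
\end{lem}

\begin{proof}
Call a family of linear maps $E:\cC\to\cC$ \emph{tame} if there is $N_0$ with the following property: for all $N,p$ there are $p',C$ such that $\|Ef\|_{N,p'}\le C\|f\|_{N+N_0,p}$ throughout the family. Compositions of tame families are tame. By \eqref{Phi}, Taylor's formula and $[M]$,
\[
P_h=1+h^2L_0+h^3L_1+\dots+h^{K+2}L_K+h^{K+3}E_h ,
\]
where the $L_k$ are differential operators with polynomial coefficients and $(E_h)_{|h|\le1}$ is tame. The operator $L_0$ generates the It\^o diffusion
\begin{equation}\label{sde}
dR_t=\sum_{w_b=1}V_b(R_t)\,d\mathrm{B}^b_t+\bar U(R_t)\,dt,\qquad \bar U(x)=\E U(x,Z_1),
\end{equation}
where $\mathrm B$ is a Brownian motion with covariance $\sigma$. This system is triangular. Hence $R_t$ is a polynomial in the starting point whose coefficients are iterated integrals, with all moments bounded for $t\le1$. The semigroup $T_tf(x)=\E_xf(R_t)$, $0\le t\le1$, is therefore tame, and $\partial_tT_tf=L_0T_tf$ on $\cC$.

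Put $u_0(t)=T_tf$. For $k\ge1$ define $u_k(t)=\int_0^tT_{t-t'}\,g_k(t')\,dt'$, where
\[
g_k=\sum_{i=1}^kL_iu_{k-i}-\sum_{2\le i\le k/2+1}\frac1{i!}\,\partial_t^iu_{k+2-2i}.
\]
Then $\partial_tu_k=L_0u_k+g_k$. By induction, each family $f\mapsto\partial^i_tu_k(t)$, $0\le t\le 1$, is tame.

Let $u=\sum_{k\le K}h^ku_k$. For $k\le K$, the coefficient of $h^{k+2}$ in the Taylor expansion of $P_hu(t)-u(t+h^2)$ is $L_0u_k+g_k-\partial_tu_k=0$. So this difference is $h^{K+3}$ times a tame family applied to $f$. Since $u(0)=f$ and $nh^2=1$,
\[
P_h^nf-u(1)=\sum_{i=0}^{n-1}P_h^{n-1-i}\big[P_hu(ih^2)-u((i+1)h^2)\big].
\]
Evaluate at $x=0$. By Lemma \ref{moments}, each of the $n$ terms is at most $C|h|^{K+3}\|f\|_{N_K,p}$ for a suitable $N_K$. The lemma follows with $\Lambda_k(f)=u_k(1)(0)$.
\end{proof}

For $\xi\in\fg^*$ write $|\xi|_n=|\xi\circ\delta_{\sqrt n}|$.

\begin{lem}\label{high}
Assume $[D_l]$. Let $\kappa>0$ with $\kappa l<1$, and let $\ve>0$. There is $\ve'\in(0,1/2)$ such that, for every $A$,
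\[
|\E e^{i\xi(g*W_n)}|\le C_An^{-A}\qquad\text{if }\ |\xi|\le n^\kappa,\ \ |\xi|_n\ge n^\ve,\ \ \|g\|\le n^{1/2+\ve'} .
\]
\end{lem}

We prove this lemma at the end of the section.

\begin{proof}[Proof of Lemma \ref{key}]
Let $a_k(\xi)=\Lambda_k(e^{i\xi})$. By the first bound in Lemma \ref{low}, $a_k$ is smooth and all its derivatives have polynomial growth. We show by induction on $k$ that $a_k$ decays faster than any power. Fix $\ve<1/2$. Given a large frequency $\xi'$, let $n=\lfloor|\xi'|^{1/\ve}\rfloor$ and $\xi=\xi'\circ\delta_{1/\sqrt n}$. Then $|\xi|\le1$ and $|\xi|_n\ge n^\ve$. Lemmas \ref{low} and \ref{high} give
\[
\Big|\sum_{i\le k}n^{-i/2}a_i(\xi')\Big|\le Cn^{-(k+1)/2}|\xi'|^{N_k}.
\]
The induction hypothesis yields $|a_k(\xi')|\le C|\xi'|^{N_k-1/(2\ve)}$, and $\ve$ is arbitrary. By the Landau--Kolmogorov inequality on unit balls, the derivatives of $a_k$ decay rapidly as well.

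Thus $a_k(\xi)=\int e^{i\xi}q_k$ for a Schwartz function $q_k$. We have $\Lambda_k(f)=\int fq_k$ for Schwartz $f$ by Fourier inversion, and then for $f\in\cC$ by truncation. The $q_k$ are real, and $q_0$ is the density of the limit law. Comparing the two signs of $h$ in Lemma \ref{low} gives $q_k\circ\delta_{-1}=(-1)^kq_k$.

Now let $\ve=1/(2N_K)$ and take $\ve'$ from Lemma \ref{high}. Put
\[
h=n^{-1/2},\qquad \xi'=\xi\circ\delta_{1/h},\qquad \Theta(x)=\delta_h(g*\delta_{1/h}x),\qquad f=e^{i\xi'\circ\Theta}.
\]
Then $\Delta_{n,K}(e^{i\xi},g)=\E f(\delta_hW_n)-\sum_{k\le K}h^k\int fq_k$. By \eqref{bch}, $\Theta$ and $\Theta^{-1}$ are volume preserving polynomial maps with coefficients $O(n^{2s\ve'})$. After decreasing $\ve'$, all derivatives of $\Theta$ at $x$, and of $\Theta^{-1}$ at $\Theta(x)$, are at most $Cn^{\ve/2}(1+|x|)^{s^2}$.

If $|\xi'|\le n^\ve$, then $\|f\|_{N_K,p}\le Cn$ for $p=s^2N_K$. Lemma \ref{low} gives the bound $Cn^{1-(K+1)/2}\le Cn^{-A}$.

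If $|\xi'|>n^\ve$, the expectation is $O(n^{-A})$ by Lemma \ref{high}. The derivatives of order $N$ of $q_k\circ\Theta^{-1}$ have $L^1$ norm $O(n^{N\ve/2})$. Integrating by parts $N$ times gives
\[
\int fq_k=\int e^{i\xi'}\,q_k\circ\Theta^{-1}=O(n^{-N\ve/2}).
\]
Take $N\ge2A/\ve$.
\end{proof}

It remains to prove Lemma \ref{high}. We first reduce to free groups. Let $\ff$ be the free $s$-step nilpotent Lie algebra on $e_1,\dots,e_r$. Let $\mathrm{pr}:\ff\to\fg$ be a homomorphism that induces an isomorphism of abelianizations, with $\mathrm{pr}(e_1)=X$ if $X\ne0$. Give $\ff$ the weight filtration of $e_1$ if $X\ne0$, and that of $0$ otherwise. By induction $\mathrm{pr}(\ff^{(i)})=\fg^{(i)}$. So there is a linear section $\iota$ with $\iota(\fg^{(i)})\subset\ff^{(i)}$ for all $i$.

Replace $Y_k$, $g$ and $\xi$ by $\iota Y_k$, $\iota g$ and $\xi\circ\mathrm{pr}$. This preserves $[M]$, $[D_l]$ and the expectation in Lemma \ref{high}. We have $\|\iota g\|\le C(1+\|g\|)$. Also $|\xi|_n$ is comparable to $\max_in^{i/2}|\xi|_{\fg^{(i)}}|$, so $|\xi|$ and $|\xi|_n$ change by bounded factors. These factors are absorbed by a slight change of $\kappa$, $\ve$ and $\ve'$. \emph{We may therefore assume that $\fg$ is free and that $X$ is $0$ or $e_1$.}

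Let $\fl_j$ be the span of the brackets of $j$ generators, and let $\fg_j=\bigoplus_{i\ge j}\fl_i$. We identify $\fl_1$ with the abelianization. If $X=e_1$ and $j\ge2$, let $\fl_{j,\nu}$ be the span of those brackets in which $e_1$ occurs exactly $\nu$ times. Otherwise put $\fl_{j,0}=\fl_j$ and $\fl_{j,\nu}=0$ for $\nu>0$. Then
\[
\fg^{(i)}=\bigoplus_{j+\nu\ge i}\fl_{j,\nu}.
\]
Indeed, the inclusion $\subset$ follows by induction on $i$. Conversely, if $X=e_1$ and $j\geq2$, then $\fl_{j,\nu}$ is spanned by brackets $\ad e_{k_1}\cdots\ad e_{k_{j-1}}(e_{k_j})$ with $k_j\ne1$, and these lie in $\fg^{(j+\nu)}$. The other cases are immediate. We use a basis adapted to the spaces $\fl_{j,\nu}$.

Let $\zeta\in\fg^*$ vanish on every $\fl_i$ with $i\ne j$, and let $\zeta_\nu$ be its restriction to $\fl_{j,\nu}$. Define
\[
\omega_0(\zeta)=\max_\nu|\zeta_\nu|^{2/(j+\nu)},\qquad \omega(\zeta)=\min\{\omega_0(\zeta),(1+|\zeta|)^{-l}\}.
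\]
On the normal subgroup $\fg_j$, the function $e^{i\zeta}$ is a character invariant under conjugation. Let $\cH$ be the Hilbert space of measurable functions $F$ on $G$ with
\[
F(x*z)=e^{i\zeta(z)}F(x)\quad(z\in\fg_j),\qquad \|F\|^2=\int_{\fg/\fg_j}|F|^2<\infty .
\]
The formula $\pi(y)F(x)=F(x*y)$ defines a unitary representation of $G$ on $\cH$, in which $z\in\fg_j$ acts as the scalar $e^{i\zeta(z)}$. Put $P=\E\pi(Y_1)$, so that $P^T=\E\pi(S_T)$.

\begin{lem}\label{gap}
For all $j$, $\zeta$ and $T\ge0$, we have $\|P^T\|\le Ce^{-cT\omega(\zeta)}$.
\end{lem}

\begin{proof}
We may assume $\zeta\neq0$. If $j=1$, then $\cH$ is a line, $\|P\|=|\varphi(\zeta)|$, and \eqref{dioph} applies. Let $j\ge2$, and write
\[
\br(x_1,\dots,x_j)=[x_1,[x_2,\dots,[x_{j-1},x_j]\dots]] .
\]
The corresponding iterated group commutator of $y_1,\dots,y_j$ is a word of some length $M$ in the $y_i^{\pm1}$, with exponent sum zero. It lies in $\fg_j$, and its component in $\fl_j$ is $\br(\bar y_1,\dots,\bar y_j)$. Fix an integer $\tau\ge1$, and let $\mathsf c$ be the value of this word at $j$ independent copies of $S_\tau$. Put $\psi=\zeta(\mathsf c)$ and $E=\E|e^{i\psi}-1|^2$. We claim that
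\begin{equation}\label{comm}
\|P^{2M\tau}\|^2\le1-\frac{E}{M^2+4}.
\end{equation}

Let $F$ be a unit vector, $F_k=P^{k\tau}F$, and $\eta=1-\|F_{2M}\|^2$. For $0\le k<2M$,
\[
\E\|\pi(S_\tau)F_k-F_{k+1}\|^2=\E\|F_k-\pi(S_\tau)^{-1}F_{k+1}\|^2=\|F_k\|^2-\|F_{k+1}\|^2\le\eta .
\]
Apply the letters of $\mathsf c$ to $F_M$ one at a time. Each letter raises or lowers the index by one, with an error of mean square at most $\eta$. The index stays in $[0,2M]$ and ends at $M$. By unitarity and Minkowski's inequality, $\E\|\pi(\mathsf c)F_M-F_M\|^2\le M^2\eta$. The left side equals $E\|F_M\|^2\ge E(1-\eta)$. Since $E\le4$, this proves \eqref{comm}.

We now bound $E$ from below. Let $c_1\in(0,1)$ be a small constant.

\emph{Case 1: $\omega_0(\zeta)\le c_1$.} Take $\tau=\lfloor c_1/\omega_0(\zeta)\rfloor$. Write the projections of the copies of $S_\tau$ as $\tau X+\sqrt\tau\,\mathcal N_i$. The $\mathcal N_i$ are independent and centred, with covariance $\sigma$ and fourth moments bounded uniformly in $\tau$. For $J\subset\{1,\dots,j\}$, let $\br_J$ be the multilinear map obtained from $\br$ by putting $X$ in the slots of $J$. Then
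\[
\psi=\sum_J\tau^{(j+|J|)/2}\,\zeta\big(\br_J((\mathcal N_i)_{i\notin J})\big).
\]
The summands are orthogonal and $\sigma$ is positive definite. Hence $\E\psi^2\ge c\Sigma^2$ and $\E\psi^4\le C\Sigma^4$, where $\Sigma=\max_J\tau^{(j+|J|)/2}|\zeta\circ\br_J|$.

The values of the maps $\br_J$ with $|J|=\nu$ span $\bigoplus_{\nu'\ge\nu}\fl_{j,\nu'}$. So $\Sigma$ is comparable to $\max_\nu\tau^{(j+\nu)/2}|\zeta_\nu|$. As $1\le(j+\nu)/2\le j$, this maximum lies between $(c_1/2)^j$ and $c_1$. If $c_1$ is small enough, we get
\[
E\ge\E\psi^2-\E\psi^4/12\ge c .
\]
By \eqref{comm}, $\|P^T\|\le Ce^{-cT/\tau}\le Ce^{-cT\omega_0(\zeta)}$.

\emph{Case 2: $\omega_0(\zeta)>c_1$.} Then $|\zeta|\ge c$. Take $\tau=1$, and consider the random linear form $\lambda=\zeta(\br(\,\cdot\,,\bar Y_2,\dots,\bar Y_j))$. The values of $\br$ span $\fl_j$, and the second moment matrix of $\bar Y_1$ is positive definite. So $\E|\lambda|^2\ge c|\zeta|^2$ and $\E|\lambda|^4\le C|\zeta|^4$. By the Paley--Zygmund and Markov inequalities, $c|\zeta|\le|\lambda|\le C|\zeta|$ with probability at least $c$. Now \eqref{dioph} gives
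\[
E\ge2\,\E(1-|\varphi(\lambda)|)\ge c(1+|\zeta|)^{-l},
\]
and \eqref{comm} completes the proof.
\end{proof}

The next lemma turns this operator bound into a bound on expectations, and allows a polynomial weight.

\begin{lem}\label{poly}
Fix $N,C_0,\eta,A>0$. Let $\Psi$ be a real polynomial and $Q$ a complex polynomial on $\fg$, both of degree at most $N$ and with coefficients at most $n^{C_0}$. Suppose that $\Psi(x*z)=\Psi(x)+\zeta(z)$ for $z\in\fg_j$. If $T\le n$ and $T\omega(\zeta)\ge n^\eta$, then
\[
\big|\E\,Q(S_T)e^{i\Psi(S_T)}\big|\le Cn^{-A}.
\]
\end{lem}

\begin{proof}
Since $|S_T|\le C(1+\sum_{k\le T}|Y_k|)^s$, we have $\E|S_T|^p\le C_pn^{sp}$. Let $\mathcal U=\{u:|u|\le n^{-A_1}\}$. If $A_1$ is large, replacing $S_T$ by $u*S_T$ changes the expectation by $O(n^{-A})$, uniformly in $u\in\mathcal U$.

Let $F(x)=e^{i\Psi(x)}$ if the image of $x$ in $\fg/\fg_j$ has norm at most $n^{s+1}$, and let $F(x)=0$ otherwise. Then $F\in\cH$ and $\|F\|\le n^C$. By the moment bound, replacing $e^{i\Psi}$ by $F$ also costs $O(n^{-A})$. It therefore suffices to bound the average over $u\in\mathcal U$ of
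\[
\E(QF)(u*S_T).
\]

By \eqref{bch}, $Q(x*y)=Q(x)+\sum_{\gamma\ne0}y^\gamma D_\gamma Q(x)$, where the linear maps $D_\gamma$ strictly lower the degree. Hence, for every $F'\in\cH$,
\[
\E(QF')(x*Y_1)=Q(x)\,PF'(x)+\sum_{\gamma\ne0}D_\gamma Q(x)\,P^{(\gamma)}F'(x),
\]
where $P^{(\gamma)}=\E[Y_1^\gamma\pi(Y_1)]$ has norm at most $\E|Y_1^\gamma|$. Iterating, we write $\E(QF)(x*S_T)$ as a sum of $O(T^N)$ terms
\[
(D_{\gamma_1}\cdots D_{\gamma_t}Q)(x)\cdot\big(P^{k_0}P^{(\gamma_1)}P^{k_1}\cdots P^{(\gamma_t)}P^{k_t}F\big)(x),
\]
with $t\le N$ and $k_0+\dots+k_t=T-t$. The first factor is at most $n^C$ on $\mathcal U$. By Lemma \ref{gap}, the second has norm at most $n^Ce^{-cn^\eta}$ in $\cH$. Finally, by the Cauchy--Schwarz inequality, the average of $|F'|$ over $\mathcal U$ is at most $C\,\mathrm{vol}(\mathcal U)^{-1/2}\|F'\|$ for any $F'\in\cH$. So the average in question is at most $n^Ce^{-cn^\eta}$.
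\end{proof}

\begin{proof}[Proof of Lemma \ref{high}]
Choose $0<\ve_1<\min\{\ve,1-\kappa l\}$, and put
\[
\ve_{j+1}=\frac{\ve_j}{16s}\quad(1\le j\le s),\qquad \ve'=\frac{\ve_{s+1}}{2s}.
\]
Write $\xi=\xi_1+\dots+\xi_s$, where $\xi_i$ agrees with $\xi$ on $\fl_i$ and vanishes on the other layers. Let $j$ be the largest index with $|\xi_j|_n\ge n^{\ve_j}$. It exists because $|\xi|_n\ge n^\ve$. Set
\[
\zeta=\xi_j,\qquad \eta=\frac{\ve_j}{2s},\qquad T=\lceil n^{1-\eta}\rceil .
\]
For some $\nu$ we have $|\zeta_\nu|\ge n^{\ve_j-(j+\nu)/2}$, and so $\omega_0(\zeta)\ge n^{2\eta-1}$. Also $(1+|\zeta|)^{-l}\ge cn^{-\kappa l}\ge cn^{2\eta-1}$. Thus
\begin{equation}\label{window}
T\omega(\zeta)\ge cn^\eta .
\end{equation}

By \eqref{split}, $g*W_n=\Xi*W_T'$, where $\Xi=g*\alpha_T(W_{n-T})$ is independent of $W_T'$. Lemma \ref{moments} and \eqref{tri} give $\E\|\Xi\|^p\le C_pn^{p(1/2+\ve')}$. In particular, the event $\|\Xi\|>n$ has probability $O(n^{-A})$, and we discard it.

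Let $\xi^-=\sum_{i\le j}\xi_i$ and $\xi^+=\xi-\xi^-$, and put
\[
R(x)=\xi^+(\Xi*x)-\xi^+(\Xi).
\]
By the choice of $j$, the $a$-th coordinate of $\xi^+$ is at most $n^{\ve_{j+1}-w_a/2}$ in absolute value. By \eqref{bch}, $(\Xi*x)_a-\Xi_a$ is a sum of monomials $\Xi^\beta x^\gamma$ with $[\gamma]\ge1$ and $[\beta]+[\gamma]\le w_a$. Since $2s\ve'\le\ve_{j+1}=\eta/8$, Lemma \ref{moments} yields, for every $p\geq 1$,
\[
\big(\E|R(W'_T)|^p\big)^{1/p}\le C_p\,n^{\ve_{j+1}+2s\ve'}(T/n)^{1/2}\le C_p\,n^{-\eta/4}.
\]
Fix an integer $t_0\ge4A/\eta$. At a cost $O(n^{-A})$, we may replace $e^{iR}$ by $\sum_{t<t_0}(iR)^t/t!$ in
\[
e^{i\xi(g*W_n)}=e^{i\xi^+(\Xi)}\,e^{iR(W_T')}\,e^{i\xi^-(\Xi*W_T')} .
\]

Now condition on $\Xi$, with $\|\Xi\|\le n$. The variable $W_T'$ has the law of $(-TX)*S_T$. So we are left with $\E\,Q(S_T)e^{i\Psi(S_T)}$, where
\[
Q(y)=\sum_{t<t_0}\frac{\big(iR((-TX)*y)\big)^t}{t!},\qquad \Psi(y)=\xi^-(\Xi*(-TX)*y).
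\]
These polynomials have bounded degree and coefficients at most $n^{C_0}$, for some constant $C_0$. For $z\in\fg_j$ we have $x*z\equiv x+z$ modulo $\fg_{j+1}$, and therefore $\Psi(y*z)=\Psi(y)+\zeta(z)$. By \eqref{window}, Lemma \ref{poly} applies with $\eta/2$ in place of $\eta$. It gives the bound $O(n^{-A})$, uniformly in $\Xi$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Measures with a smooth density}
When the steps have a smooth density, the expansion holds pointwise.

\begin{thm}
Suppose that $\mu$ has a Schwartz density, and let $\rho_n$ be the density of $W_n$. Then, for every $K$,
\[
\sup_{x\in G}|\rho_n(x)-p_{n,K}(x)|\le Cn^{-(D+K+1)/2}.
\]
\end{thm}

\begin{proof}
Conditions $[M]$ and $[D_0]$ hold, the latter by the Riemann--Lebesgue lemma. The density $\rho_1$ is Schwartz, and \eqref{split} gives
\[
\rho_n(x)=\E\rho_1\big((-\alpha_1(W_{n-1}))*x\big).
\]
With Lemma \ref{moments}, this shows that $|\nabla\rho_n|\le n^{C_1}$ everywhere, for some constant $C_1$. Put $A_0=(D+K+1)/2$, $\kappa=C_1+A_0$ and $\varrho=n^{-\kappa}$. Apply Lemma \ref{key} with $A=d\kappa+A_0$ and an order $K'\geq 2A+1$. Let $\phi_\varrho$ be the kernel from the appendix. Convolution with $\phi_\varrho$ changes $\rho_n-p_{n,K'}$ by $O(n^{C_1}\varrho)=O(n^{-A_0})$. By \eqref{band} with $g=0$, the convolved function is $O(n^{-A_0})$. Finally, $p_{n,K'}-p_{n,K}=O(n^{-A_0})$.
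\end{proof}

\subsection{Finitely supported measures}
In the next example the probabilities of the atoms, and their components in $[\fg,\fg]$, are arbitrary.

\begin{thm}
Let $\vartheta$ be a real algebraic integer of degree $r+1$. Suppose that $\mu$ is finitely supported and that the atoms of $\bar Y_1$ are $0$, the standard basis vectors of $\R^r$, and $(\vartheta,\dots,\vartheta^r)$. Then the weak local expansion of order $K$ holds on $C^m$ if $m>r(K+1)$, and fails if $m<r(K+1)$.
\end{thm}

\begin{proof}
For $t\in\R^r$, let $\mathsf d(t)$ be the largest of the distances to $\mathbb Z$ of the numbers $t_1,\dots,t_r$ and $\sum_it_i\vartheta^i$. Then $1-|\varphi(2\pi t)|$ is comparable to $\mathsf d(t)^2$.

Let $|t|\ge1$, and let $k$ be an integer vector nearest to $t$. For some integer $k_0$, the nonzero algebraic integer $k_0+\sum_ik_i\vartheta^i$ has absolute value at most $C\mathsf d(t)$. Its other $r$ conjugates are $O(|t|)$, and its norm is a nonzero integer. Hence $\mathsf d(t)\ge c|t|^{-r}$. On the other hand, Dirichlet's theorem gives $\mathsf d(k)\le C|k|^{-r}$ for infinitely many integer vectors $k$. So $[D_l]$ holds exactly when $l\ge2r$. Apply Theorems \ref{weak} and \ref{converse}.
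\end{proof}

\subsection{The Heisenberg group}
Let $\fg=\R^3$ with $[x,y]=(0,0,x_1y_2-x_2y_1)$. Here the leading coefficient in \eqref{ld2} never vanishes. For $X=0$ this was noted in Section \ref{main}, and $D=4$.

\begin{thm}
Let $\mu$, $X$ and $\theta$ be as in Theorem \ref{ld}, with $\bar X=(a_1,a_2)\ne0$. Let $\sigma$ be the covariance matrix of $(y_1,y_2)$ under $\mu_\theta$, and let $\varsigma^2$ be the variance of $a_1y_2-a_2y_1$ under $\mu_\theta$. Then \eqref{ld2} holds with
\[
D=5,\qquad Q_0=\Big(\frac{12}{(2\pi)^3\,\varsigma^2\det\sigma}\Big)^{1/2}.
\]
\end{thm}

\begin{proof}
The weights are $1,1,3$. In \eqref{Phi}, the fields $V_1,V_2$ are the first two coordinate fields, and $\bar U(x)=-(0,0,a_1x_2-a_2x_1)$. By \eqref{sde}, $q_0$ is the Gaussian density of
\[
\Big(\mathrm B^1_1,\ \mathrm B^2_1,\ -\int_0^1(a_1\mathrm B^2_t-a_2\mathrm B^1_t)\,dt\Big).
\]
Given that the first two coordinates vanish, the third is the integral of a Brownian bridge. It is centred, with variance $\varsigma^2/12$. This gives the value of $q_0(0)$.
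\end{proof}

\appendix
\section{Construction of $u$ and $v$}

Fix a real Schwartz function $\phi$ on $\fg$ whose Fourier transform equals $1$ near $0$ and vanishes for $|\xi|>1/2$. Write $\phi_\varrho=\varrho^{-d}\phi(\cdot/\varrho)$, and let $\star$ denote additive convolution on $\fg$.

\begin{lem}\label{smooth}
Let $\Omega$ be bounded, $B\ge0$ and $0<\varrho\le1$. Let $f$ be either a function supported in $\Omega$ with $\|f\|_{C^m}\le1$, or the indicator of a convex Borel set $E\subset\Omega$. In the second case put $m=1$. There are continuous integrable functions $u$ and $v$, whose Fourier transforms vanish for $|\xi|>1/\varrho$, such that
\[
|f-u|\le v,\qquad\|u\|_{L^1}\le C,\qquad\int v(x)(1+|x|)^B\,dx\le C\varrho^m .
\]
The constant does not depend on $f$ or $\varrho$.
\end{lem}

\begin{proof}
Put $u=f\star\phi_\varrho$ and $N=d+B+2$. We may assume $E\neq\emptyset$. In the two cases define, respectively,
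\[
v_0(x)=\varrho^m(1+|x|)^{-N},\qquad v_0(x)=\big(1+\dist(x,\partial E)/\varrho\big)^{-N}.
\]
Then $|f-u|\le Cv_0$. In the first case, this follows from Taylor's formula and the vanishing moments of $\phi$ when $\dist(x,\Omega)\le1$, and from the decay of $\phi$ elsewhere. In the second case, it holds because $f$ is constant on the open ball of radius $\dist(x,\partial E)$ about $x$.

We also have $\int v_0(x)(1+|x|)^B\,dx\le C\varrho^m$. In the second case this is because the $t$-neighbourhood of $\partial E$ has volume at most $Ct(1+t)^{d-1}$.

In both cases $v_0(x)\le v_0(y)(1+|x-y|/\varrho)^N$ for all $x,y$. Hence $v_0\star(\phi^2)_\varrho$ is comparable to $v_0$. Its Fourier transform vanishes for $|\xi|>1/\varrho$, so we may take $v$ to be a large multiple of it.
\end{proof}

\end{document}
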